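# A proof of the Bayer–Macrì–Toda theorem without wall-crossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayer, Macrì and Toda proved that their double tilt of coherent sheaves gives Bridgeland stability conditions on $\mathbb P^3$ for an explicit range of parameters. We give an elementary proof, including the support property, and find the exact range in their setting. We also reprove their two general results for threefolds and Macrì's extension to all volumes. The proofs use no deformation of stability conditions, derived duality or quiver hearts.

## 1. Introduction

Let $X$ be a smooth complex projective threefold, $H$ an ample divisor and $B\in \mathrm{NS}_{\mathbb Q}(X)$. Let $s,t$ be rational numbers with $t>0$. Write $\mathrm{ch}^B=\exp(-B)\,\mathrm{ch}$ and
$$(r,c,d,e)=(H^3\mathrm{ch}^B_0,\ H^2\mathrm{ch}^B_1,\ H\mathrm{ch}^B_2,\ \mathrm{ch}^B_3),$$
$$L=d-tr,\qquad M=e-sc,\qquad Z=-M+iL,\qquad \Delta=c^2-2rd .$$

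Let $\mathcal B$ be the tilt of $\mathrm{Coh}\,X$ for the slope $c/r$. Let $\mathcal A$ be the tilt of $\mathcal B$ for the *tilt slope* $\nu=L/c$. Both are constructed below. For $\omega=\sqrt{6t}\,H$ they are the hearts $\mathcal B_{\omega,B}$ and $\mathcal A_{\omega,B}$ of [BMT]. For $s=3t$, the charge $Z$ is $Z_{\omega,B}$ up to rescaling its imaginary part.

The pair $(Z,\mathcal A)$ is a *stability condition* if the following hold.

- **(P)** Every nonzero object of $\mathcal A$ has $L>0$, or has $L=0$ and $M>0$.
- **(HN)** Harder–Narasimhan (HN) filtrations for $Z$ exist in $\mathcal A$.
- **(S)** There is a constant $C$ with $\|\mathrm{ch}(E)\|\le C|Z(E)|$ for all $Z$-semistable $E$.

**Theorem 1.** *Let $X=\mathbb P^3$, let $H$ be a plane, and let $B=\beta H$.*

*(a) If $\beta=0$ and $0<t<\frac12$, then $(Z,\mathcal A)$ is a stability condition if and only if $s>-\frac13$.*

*(b) For all $\beta$ and $t$, every tilt-semistable object of slope zero satisfies $e\le tc/3$, and $(Z,\mathcal A)$ is a stability condition for $s>t/3$.*

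The main theorem of Bayer, Macrì and Toda [BMT, Theorem 8.2.1] is the "if" part of (a) in the smaller range
$$s>\frac{7t-2}{6(t+1)}=-\frac13+\frac{3t}{2(t+1)} .$$

We also prove their two general results.

**Theorem 2.** *Let $X$ be any smooth projective threefold.*

*(a) The heart $\mathcal A$ is Noetherian. Conditions (P) and (HN) hold if and only if $e<sc$ for all tilt-semistable objects of slope zero.*

*(b) Put $f_{\sigma,\tau}(D)=\sigma H^3\cdot HD^2+\tau(H^2D)^2$, with $\sigma,\tau$ real and $\sigma\ge-1$. Suppose that $f_{\sigma,\tau}\ge0$ on $\mathrm{NS}_{\mathbb Q}(X)$ and $f_{\sigma+1,\tau}\ge0$ on effective classes. Then every tilt-semistable object satisfies*
$$H^3\cdot H(\mathrm{ch}_1^2-2\,\mathrm{ch}_0\mathrm{ch}_2)+f_{\sigma,\tau}(\mathrm{ch}_1^B)\ge0 .$$
*In particular, $(\sigma,\tau)=(-1,1)$ gives $\Delta\ge0$.*

Part (a) is [BMT, Proposition 5.2.2 and Corollary 5.2.4]. Like the proof there, it does not address (S) on a general threefold; see [To, Remark 3.15]. Part (b) is [BMT, Theorem 7.3.1].

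### Previous proofs

The proof in [BMT] constructs $\mathcal A$ a second time, from polynomial stability conditions, in order to obtain the Noetherian property by duality. It proves Theorem 2(b) by wall-crossing and deduces that line bundles on $\mathbb P^3$ are tilt-stable. It then compares $\mathcal A$ with Beilinson's heart.

The inequality in Theorem 1(b) is due to Macrì [Ma], and the support property there to Bayer, Macrì and Stellari [BMS]. They also allow irrational parameters, which we do not treat.

The simplest earlier proof I know is Li's Euler characteristic argument [Li1], presented for $\mathbb P^3$ in [MS, §9]. Its last step is short, but it rests on three substantial inputs:

- the deformation theory of tilt stability, including local finiteness of walls;
- the reduction in [BMS] to objects that are stable near the boundary of the parameter space;
- separate proofs of (HN), by duality [BMT, §5], and of (S), by deformation [BMS, §8].

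That route gives $s>t/3$, so it misses part of the range of [BMT, Theorem 8.2.1]. The refinement in [WZ] also assumes $s>t/3$.

The recent works [Li2, CF, LLPZ, OAI] prove existence theorems and $\mathrm{ch}_3$-inequalities on all threefolds. They are far more general, and start from the construction of stability conditions on powers of an elliptic curve.

### What is new

1. The Noetherian property of $\mathcal A$ follows from the fact that $\mathcal A$ contains one line bundle (§3).
2. Li's Euler characteristic argument is applied at the given parameter, with no limit. Adding two inequalities then gives the optimal constant $-\frac13$, which I have not found in the literature (§4).
3. One lemma, applied to each of the two tilts, gives both Theorem 2(b) and the support property (§§5, 7). The lemma abstracts a summation-by-parts technique that Y. Liu used for products with a curve [Liu, §5].
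4. Macrì's reduction to small volume becomes an induction on the length of an interval, using one HN filtration at each step (§6).

Conditions (P) and (HN) in Theorem 1(a) are fully proved by the end of §4.

### Results used without proof

We use tilting at a torsion pair [HRS], Serre duality, Riemann–Roch, and two classical inequalities:

- **Bogomolov** [HL]: a torsion-free slope-semistable sheaf has $H(\mathrm{ch}_1^2-2\,\mathrm{ch}_0\mathrm{ch}_2)\ge0$. This expression is unchanged if $\mathrm{ch}$ is replaced by $\mathrm{ch}^B$.
- **Hodge index:** $H^3\cdot HD^2\le(H^2D)^2$ for every real divisor class $D$.

No result about tilt stability is assumed.

## 2. Slopes and tilts

This section is standard. We include the proofs for completeness.

A *slope pair* on an abelian category $\mathcal C$ is a pair $(x,y)$ of additive functions, with values in a discrete subgroup of $\mathbb Q$, such that $x\ge0$, and $x(E)=0$ implies $y(E)\ge0$. The slope of a nonzero object is $y/x$, read as $+\infty$ if $x=0$. An object is *null* if $x=y=0$.

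A nonzero object is *semistable* if no nonzero subobject has larger slope. This is equivalent to the comparison of subobjects with quotients used in [BMT]. If the slope $\lambda$ is finite, it says that every nonzero subobject has $x>0$ and $y\le\lambda x$. Every quotient then has $y\ge\lambda x$.

**Lemma 3.** *If $\mathcal C$ is Noetherian, HN filtrations exist.*

*Proof.* We first show, by induction on $x(E)$, that $y$ is bounded above on the subobjects $F$ of a given object $E$. If some $E'\subset E$ has $0<x(E')<x(E)$, apply the induction hypothesis to $F\cap E'\subset E'$ and to the image of $F$ in $E/E'$. Otherwise $x(F)=0$ or $x(E/F)=0$. Then $y(F)\le\max(y(E_0),y(E))$, where $E_0$ is the largest subobject with $x=0$.

By discreteness, the nonzero subobjects of $E\neq0$ therefore attain a largest slope. Choose $E_1$ maximal among those of that slope. It is semistable, and by maximality all nonzero subobjects of $E/E_1$ have smaller slope. Repeat with $E/E_1$. The process stops because $\mathcal C$ is Noetherian. ∎

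Now let $\mathcal C$ be a Noetherian heart of a bounded t-structure on $D^b(X)$, with a slope pair. Let $\mathcal T$ consist of the objects whose HN slopes are all $>0$, and $\mathcal F$ of those whose HN slopes are all $\le0$. The *tilt*
$$\mathcal C^\sharp=\{E:\ \mathcal H^{-1}_{\mathcal C}(E)\in\mathcal F,\ \ \mathcal H^0_{\mathcal C}(E)\in\mathcal T,\ \ \mathcal H^i_{\mathcal C}(E)=0\text{ otherwise}\}$$
is again a heart [HRS]. Inspecting HN factors shows that $y\ge0$ on $\mathcal C^\sharp$, and that for $E\in\mathcal C^\sharp$,
$$y(E)=0\iff \mathcal H^{-1}_{\mathcal C}(E)\text{ is zero or semistable of slope }0,\text{ and }\mathcal H^0_{\mathcal C}(E)\text{ is null}.\tag{1}$$

**Lemma 4.** *To prove that $\mathcal C^\sharp$ is Noetherian, it suffices to consider chains $A_1\subset A_2\subset\dots\subset E$ in $\mathcal C^\sharp$ in which all $A_i$ are null objects of $\mathcal C$.*

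*Proof.* In any chain, $y(A_i)$ is nondecreasing and at most $y(E)$, so it is eventually constant. Drop finitely many terms and divide by the first remaining one. We may then assume $y(A_i)=0$.

By (1), $-x(A_i)=x(\mathcal H^{-1}_{\mathcal C}A_i)$. This is nondecreasing and at most $x(\mathcal H^{-1}_{\mathcal C}E)$, because $\mathcal H^{-1}_{\mathcal C}$ is left exact on $\mathcal C^\sharp$. Dividing again, we may assume $x(A_i)=0$. By (1), each $A_i$ is then a null object of $\mathcal C$. ∎

## 3. The two hearts

On $\mathrm{Coh}\,X$, take the slope pair $(r,c)$. Its null objects are the sheaves of dimension at most one. Its tilt is $\mathcal B$. We write $\mathcal H^i$ for cohomology sheaves. The Bogomolov and Hodge inequalities give
$$\Delta(G)\ge0\quad\text{for every torsion-free slope-semistable sheaf }G.\tag{2}$$

If such a $G$ has slope $0$, then $L(G[1])\ge t\,r(G)>0$. A sheaf of dimension at most one has $L=d\ge0$, with equality exactly when it has finite length. So by (1), $(c,L)$ is a slope pair on $\mathcal B$, and its null objects are the sheaves of finite length. Its semistable objects are called *tilt-semistable*.

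The heart $\mathcal B$ is Noetherian, by Bridgeland's argument [Br, §7]. Take a chain $A_i\subset E$ as in Lemma 4, and consider the exact sequences
$$0\to\mathcal H^{-1}(E)\to\mathcal H^{-1}(E/A_i)\to A_i\to\mathcal H^0(E).$$
The sheaves $\mathcal H^{-1}(E/A_i)$ are torsion-free and agree with $\mathcal H^{-1}(E)$ in codimension one. They therefore form an ascending chain in $\mathcal H^{-1}(E)^{\vee\vee}$. This chain stabilizes, and so do the images of the $A_i$ in $\mathcal H^0(E)$. Hence the $A_i$ stabilize.

We can thus define $\mathcal A=\mathcal B^\sharp$. Fix $\varepsilon>0$ such that $c$ takes values in $\varepsilon\mathbb Z$.

**Lemma 5.** *Let $P$ be a line bundle with $L(P)>0$ and $\varepsilon|c(P)|>\Delta(P)$.*

*(i) If $c(P)>0$, every nonzero quotient of $P$ in $\mathcal B$ has $\nu>0$. In particular, $P\in\mathcal A$.*

*(ii) If $c(P)<0$, every nonzero subobject of $P[1]$ in $\mathcal B$ has $\nu<0$.*

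*Proof.* Let $K$ be a torsion-free sheaf in $\mathcal T$ or in $\mathcal F$. We claim that
$$|c(K)|<|c(P)|\ \Longrightarrow\ L(K)<L(P).\tag{3}$$
This is clear for $K=0$. Otherwise put $h=H^3$. The HN factors of $K$ have $r_i\ge h$, and their degrees $c_i$ are all positive or all nonpositive. So (2) gives
$$L(K)\le\sum_i\frac{c_i^2}{2r_i}-th\le\frac{c(K)^2}{2h}-th,\qquad\text{while}\qquad L(P)=\frac{c(P)^2-\Delta(P)}{2h}-th .$$
Since $c(P)^2-c(K)^2\ge\varepsilon|c(P)|>\Delta(P)$, the claim follows.

(i) Let $0\to K\to P\to G\to0$ be exact in $\mathcal B$, with $G\ne0$. Then $K$ is a sheaf in $\mathcal T$. It is torsion-free, by the exact sequence $0\to\mathcal H^{-1}(G)\to K\to P$. If $c(G)=0$, then $\nu(G)=+\infty$. Otherwise (3) gives $L(G)>0$.

(ii) The quotient of $P[1]$ by a nonzero subobject $F$ is $K[1]$, with $K\in\mathcal F$. If $c(F)>0$, then (3) gives $L(F)=L(K)-L(P)<0$.

Suppose $c(F)=0$. Every nonzero subsheaf of $P$ has negative slope, so by (1), $\mathcal H^{-1}(F)=0$ and $F$ is a sheaf of dimension at most one. But then $\mathrm{Hom}(F,P[1])=H^2(F\otimes P^{-1}\otimes\omega_X)^*=0$, a contradiction. ∎

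**Proof of Theorem 2(a).** For $P=\mathcal O(kH)$, the number $\Delta(P)$ is independent of $k$, while $c(P)$ and $L(P)$ tend to $+\infty$ with $k$. So $\mathcal A$ contains a line bundle $P$, by Lemma 5.

By Lemma 4, we need only consider chains $A_i\subset E$ in $\mathcal A$ whose terms are sheaves of finite length. Since $\mathrm{Hom}(P,-)$ is left exact on $\mathcal A$,
$$\operatorname{length}(A_i)=\dim\mathrm{Hom}(P,A_i)\le\dim\mathrm{Hom}(P,E).$$
Each $A_{i+1}/A_i$ is a sheaf of finite length, by (1). So the chain stabilizes, and $\mathcal A$ is Noetherian.

On sheaves of finite length, $M$ is the length. By (1), condition (P) therefore says exactly that $M(G[1])>0$ for all tilt-semistable $G$ of slope zero. That is the inequality $e(G)<sc(G)$. When it holds, $(L,M)$ is a slope pair on $\mathcal A$ whose slope orders objects as the phase of $Z$ does. Lemma 3 then gives (HN). ∎

## 4. The inequality on projective space

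In this section $X=\mathbb P^3$ and $B=\beta H$.

**Lemma 6.** *Let $E$ be tilt-semistable of slope zero. Then $\chi(E(-k))\le0$ for every integer $k$ with $\beta+\sqrt{2t}<k<\beta-\sqrt{2t}+4$.*

*Proof.* The bundle $\mathcal O(j)$ has $c=j-\beta$, $\Delta=0$ and $L=\frac12(j-\beta)^2-t$. So Lemma 5(i) applies to $\mathcal O(k)$, and Lemma 5(ii) applies to $\mathcal O(k-4)$. Considering the slope of the image of a morphism gives
$$\mathrm{Hom}(\mathcal O(k),E)=0,\qquad \mathrm{Hom}(E,\mathcal O(k-4)[1])=0 .$$
By Serre duality, these say that $H^0(E(-k))=H^2(E(-k))=0$. The hypercohomology of $E(-k)$ lies in degrees $-1,\dots,3$, so only odd degrees remain. ∎

Riemann–Roch gives
$$\chi(E(-1))=\mathrm{ch}_3+\mathrm{ch}_2+\tfrac13\mathrm{ch}_1,\qquad \chi(E(-3))=\mathrm{ch}_3-\mathrm{ch}_2+\tfrac13\mathrm{ch}_1.\tag{4}$$
Let $\beta=0$ and $t<\frac12$. Lemma 6 applies to $k=1$ and $k=3$. Adding the two inequalities yields
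$$e\le-\tfrac13\,c$$
for every tilt-semistable object of slope zero. By Theorem 2(a), **(P) and (HN) hold for every $s>-\frac13$.**

**Sharpness.** Keep $\beta=0$. Let $Q$ be a smooth quadric surface and $E=\mathcal O_Q(2,0)$. Then $\chi(E(k))=(k+1)(k+3)$, so $\mathrm{ch}(E)=(0,2,0,-\frac23)$. We show that $E$ is tilt-semistable. It follows that (P) fails for $s\le-\frac13$.

A nonzero subobject $K\subset E$ in $\mathcal B$ is a sheaf in $\mathcal T$. If $c(K)=2$, then $c(E/K)=0$, so $L(K)\le L(E)=0$.

Suppose $c(K)\le1$. The kernel of the sheaf map $K\to E$ is torsion-free, so the torsion of $K$ embeds in $E$. Every nonzero subsheaf of $E$ has $c=2$, so $K$ is torsion-free. Each of its HN factors has $c\ge1$. Hence $K$ is slope-semistable with $c(K)=1$, and $d(K)\in\frac12+\mathbb Z$.

If $L(K)>0$, then (2) forces $r(K)=1$ and $d(K)=\frac12$. Thus $K$ agrees with $\mathcal O(1)$ outside a finite set. The map $K\to E$ gives a nonzero section of $\mathcal O_Q(1,-1)$ outside that set, and hence on all of $Q$. No such section exists.

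Only (S) remains to be proved in Theorem 1(a).

## 5. Quadratic inequalities survive a tilt

Let $\mathcal C$, $(x,y)$ and $\mathcal C^\sharp$ be as in §2, and let $(y,z)$ be a slope pair on $\mathcal C^\sharp$. Let $u\colon K(X)\to V$ be an additive map to a real vector space. Assume that $u$ vanishes on the null objects of $\mathcal C$, and that $y$ is induced by a linear form on $V$, also written $y$.

**Lemma 7.** *Let $q$ be a quadratic form on $V$ with $q\le0$ on $\ker y$. If*
$$q(u(E))\ge x(E)\,z(E)$$
*holds for the semistable objects of $\mathcal C$, then it holds for the semistable objects of $\mathcal C^\sharp$.*

*Proof.* Let $E\in\mathcal C^\sharp$ be semistable, and put $G=\mathcal H^{-1}_{\mathcal C}(E)$ and $T=\mathcal H^0_{\mathcal C}(E)$. Write $u,x,y,z$ for the values on $E$.

If $y=0$, then (1) applies. It gives $u=-u(G)$, $x=-x(G)$ and $z(T)\ge0$. Hence
$$xz=x(G)\bigl(z(G)-z(T)\bigr)\le q(u).$$

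Suppose $y>0$. Then $E$ has no nonzero subobject with $y=0$, so all HN slopes of $G$ are negative. The HN filtration of $G$, shifted by $[1]$ and followed by that of $T$, gives a filtration
$$0=E_0\subset E_1\subset\dots\subset E_k=E$$
in $\mathcal C^\sharp$. Let $u_i,x_i,y_i,z_i$ be the values on its factors. The hypothesis is invariant under shift, so $q(u_i)\ge x_iz_i$.

Let $\theta_i$ be the reciprocal of the slope of the corresponding HN factor, with $1/\infty=0$. Then
$$\theta_1<\dots<\theta_k,\qquad x_i=\theta_iy_i .$$
We have $y_i>0$, except possibly for one null factor, which has $u_i=0$ and $\theta_i=0$. Let $\sum'$ omit that factor. Since $u_i/y_i-u/y$ lies in $\ker y$,
$$\frac{q(u)}{y}={\sum_i}'\,\frac{q(u_i)}{y_i}-{\sum_i}'\,y_i\,q\Big(\frac{u_i}{y_i}-\frac uy\Big)\ \ge\ \sum_i\theta_iz_i .$$

Put $\lambda=z/y$ and $N_j=z(E_j)-\lambda y(E_j)$. Semistability gives $N_j\le0$, and $N_0=N_k=0$. Summing by parts,
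$$\sum_i\theta_iz_i=\lambda\sum_i\theta_iy_i+\sum_{j=1}^{k-1}(\theta_j-\theta_{j+1})N_j\ \ge\ \lambda x .$$
Thus $q(u)\ge\lambda xy=xz$. ∎

**Proof of Theorem 2(b).** Take $\mathcal C=\mathrm{Coh}\,X$ and
$$(x,y,z)=(r,c,2L),\qquad u=(r,\mathrm{ch}_1^B),\qquad q=f_{\sigma+1,\tau}(\mathrm{ch}^B_1)-2tr^2 .$$
Then $q-xz$ is the left side of the required inequality. On $\ker c$ we have $q\le0$, by the Hodge inequality and $\sigma+1\ge0$.

The required inequality holds for torsion sheaves, because $f_{\sigma+1,\tau}\ge0$ on effective classes. It holds for torsion-free semistable sheaves, by Bogomolov's inequality and $f_{\sigma,\tau}\ge0$. Now apply Lemma 7. ∎

## 6. All volumes

Return to $\mathbb P^3$. We write $\mathcal B_\beta$ and "$(\beta,t)$-semistable" to display the parameters. In this section the slope of a sheaf means the untwisted slope $\mu=\mathrm{ch}_1/\mathrm{ch}_0$. For real $\xi$, put
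$$\gamma(\xi)=(1,\xi,\xi^2/2,\xi^3/6),\qquad \mathrm{pt}=(0,0,0,1).$$

Let $E$ be $(\beta,t)$-semistable of finite slope $\nu$. Define its *interval* $[a,b]$ by
$$a=\beta+\nu-\sqrt{\nu^2+2t},\qquad b=\beta+\nu+\sqrt{\nu^2+2t}.$$
Both endpoints increase with $\nu$. They satisfy $a<\beta<b$ and $(\beta-a)(b-\beta)=2t$.

The linear form $N=L-\nu c$ is zero on $E$, nonpositive on its subobjects and nonnegative on its quotients. It satisfies
$$N(\gamma(\xi))=\tfrac12(\xi-a)(\xi-b),\qquad N(\mathrm{pt})=0 .$$
For a torsion-free semistable sheaf $G$ of slope $\mu$, inequality (2) gives $N(G)\le r(G)N(\gamma(\mu))$. Hence
$$a<\mu(G)<b\ \Longrightarrow\ N(G)<0.\tag{5}$$

The next lemma is known. For the slope bounds behind (i), see [PT] and [LLPZ, §2]. Part (ii) is a case of Bertram's nested wall theorem [BMS, Lemma 4.3]. We prove both directly from (5).

**Lemma 8.** *(i) There are real numbers $m,n\ge0$, not both zero, and $\delta$ such that*
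$$\mathrm{ch}(E)=m\,\gamma(b)-n\,\gamma(a)+\delta\,\mathrm{pt}.$$

*(ii) For $\beta'=\beta+\nu$ and $t'=t+\nu^2/2$, the object $E$ is $(\beta',t')$-semistable of slope zero, with the same interval.*

*Proof.* If $G$ is the first HN factor of $\mathcal H^{-1}(E)$, then $G[1]$ is a subobject of $E$. If $G$ is the last HN factor of $\mathcal H^0(E)$, then $G$ is a quotient of $E$. In both cases $N(G)\ge0$. By (5), the HN slopes of $\mathcal H^{-1}(E)$ are therefore at most $a$, and those of $\mathcal H^0(E)$ are at least $b$.

(i) The vectors $\gamma(a),\gamma(b),\mathrm{pt}$ form a basis of $\ker N$, which gives the expansion. The slope bounds give
$$m(b-a)=\mathrm{ch}_1(E)-a\,\mathrm{ch}_0(E)\ge0,\qquad n(b-a)=\mathrm{ch}_1(E)-b\,\mathrm{ch}_0(E)\ge0 .$$
Since $c(E)>0$, the numbers $m$ and $n$ are not both zero.

(ii) Write $c',L'$ for the functions at $(\beta',t')$, so that $L'=N$. The slope bounds show that $E\in\mathcal B_{\beta'}$. Let $0\to F\to E\to G\to0$ be exact in $\mathcal B_{\beta'}$. Take its long exact cohomology sequence with respect to $\mathcal B_\beta$.

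- If $\beta'\ge\beta$, then $F\in\mathcal B_\beta$, because $\mathcal H^{-1}(F)\subset\mathcal H^{-1}(E)$. The kernel of $F\to E$ in $\mathcal B_\beta$ is the part $W$ of $\mathcal H^{-1}(G)$ with HN slopes in $(\beta,\beta']$. Let $I\subset E$ be the image.
- If $\beta'<\beta$, then $G\in\mathcal B_\beta$, because $\mathcal H^0(G)$ is a quotient of $\mathcal H^0(E)$. So $I=\mathcal H^0_{\mathcal B_\beta}(F)$ is a subobject of $E$. The only other cohomology object of $F$ is $\mathcal H^1_{\mathcal B_\beta}(F)=W[1]$, where $W$ is the part of $\mathcal H^0(F)$ with HN slopes in $(\beta',\beta]$.

In both cases $L'(F)=N(I)+N(W)\le0$, by semistability and (5).

If moreover $c'(F)=0$, then $F$ is null, so it is a sheaf of finite length. Its image in $E$, taken in $\mathcal B_\beta$, has $c=0$ and therefore vanishes. Hence $F=0$. So every nonzero subobject has $c'>0$ and $L'\le0$, while $L'(E)=0$. ∎

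Lemmas 6 and 8(ii) give
$$\chi(E(-k))\le0\qquad\text{for all integers }k\text{ with }b<k<a+4.\tag{6}$$
By Lemma 8(i),
$$c(E)=m(b-\beta)+n(\beta-a),\qquad 6e(E)=m(b-\beta)^3+n(\beta-a)^3+6\delta .$$
In particular, $\delta=e(E)-tc(E)/3$ when $\nu=0$. For any $\nu$, these formulas show that
$$\delta\le0\ \text{ and }\ [a,b]\subset[\beta-R,\beta+R]\quad\Longrightarrow\quad 6e(E)\le R^2c(E).\tag{7}$$

**Proposition 9.** *Every tilt-semistable object of finite slope has $\delta\le0$.*

*Proof.* We prove this for $b-a<(8/5)^j$ by induction on $j\ge0$, for all rational $\beta,t$ at once.

*Base case: $b-a<1$.* Twisting by a line bundle translates $\beta,a,b$ and preserves $m,n,\delta$. So assume $0\le b<1$, and hence $a>-1$. Put $p(\xi)=\xi(\xi+1)(\xi+2)/6$, which is nonnegative and increasing for $\xi\ge0$. Riemann–Roch gives
$$\chi(E(-1))=\delta+m\,p(b)-n\,p(a),\qquad \chi(E(-4))=\delta+n\,p(1-a)-m\,p(1-b).$$
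If $a\le0$ or $m\ge n$, then $m\,p(b)\ge n\,p(a)$, and we apply (6) with $k=1$. Otherwise $a>0$ and $n>m$. Then $n\,p(1-a)\ge m\,p(1-b)$, and we apply (6) with $k=4$.

*Inductive step.* By Lemma 8(ii), we may assume $\nu=0$. Then $[a,b]=[\beta-R,\beta+R]$ with $R^2=2t$, and $N=L$.

Let $F_1,\dots,F_\ell$ be the HN factors of $E$ for the parameters $(\beta,t/4)$. Their slopes are finite, because $E$ has no nonzero subobject with $c=0$. Their intervals $[a_i,b_i]$ have endpoints decreasing in $i$, and
$$(\beta-a_i)(b_i-\beta)=R^2/4.\tag{8}$$

All these intervals lie in $[a,b]$. Indeed, if $b_1>b$, then (8) gives $a<a_1<b$. So $N(\gamma(b_1))>0>N(\gamma(a_1))$, and Lemma 8(i) for $F_1$ gives $N(F_1)>0$. This is impossible for a subobject of $E$. Likewise, $a_\ell<a$ would give $a<b_\ell<b$ and $N(F_\ell)<0$, which is impossible for a quotient.

Two numbers $v,w\le R$ with $vw=R^2/4$ satisfy $v+w\le\frac54R$, because $(R-v)(R-w)\ge0$. Hence $b_i-a_i\le\frac58(b-a)$, and the induction hypothesis applies to each $F_i$.

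By (7), $6e(F_i)\le R^2c(F_i)$. Summing over $i$ gives $e(E)\le tc(E)/3$, that is, $\delta\le0$. ∎

This proves the inequality in Theorem 1(b). By Theorem 2(a), conditions (P) and (HN) hold for $s>t/3$.

## 7. The support property

Fix parameters as in Theorem 1(a) with $s>-\frac13$, or as in Theorem 1(b) with $s>t/3$. Consider a tilt-semistable object of finite slope $\nu$, and put $R=|\nu|+\sqrt{\nu^2+2t}$. By Proposition 9 and (7),
$$e/c\le R^2/6\le\tfrac23(\nu^2+t).$$

For small $|\nu|$, the ratio $e/c$ is bounded above by a constant smaller than $s$:

- In case (b), $R^2/6\to t/3$ as $\nu\to0$.
- In case (a), $R<1$ for small $|\nu|$, and then (4) and (6) give $e/c\le-\frac13$.

So there are constants $\eta,C>0$, independent of the object, such that
$$M/c\le C\nu^2-2\eta .$$
By Theorem 2(b), $\Delta=c^2-2rL-2tr^2\ge0$. Multiply the last display by $c^2$ and add $\eta\Delta$ to the right side. We obtain
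$$cM\le q:=CL^2-2\eta rL-\eta(c^2+2tr^2).$$
This also holds for tilt-semistable objects with $c=0$, since then $q=CL^2+\eta\Delta$.

Apply Lemma 7 with $\mathcal C=\mathcal B$, $(x,y,z)=(c,L,M)$ and $u=(r,c,L)$. Its hypotheses hold, since $u$ vanishes on sheaves of finite length and $q\le0$ where $L=0$. It shows that $q-cM\ge0$ on all $Z$-semistable objects.

The functions $r,c,L,M$ are linear coordinates on the space $\mathbb R^4$ of Chern characters. On $\ker Z=\{L=M=0\}$, the form $q-cM$ equals $-\eta(c^2+2tr^2)$, which is negative definite. Thus $|Z|$ has a positive minimum on the compact set of unit vectors satisfying $q-cM\ge0$. This gives (S) and completes the proof of Theorem 1. ∎

## References

- **[BMS]** A. Bayer, E. Macrì, P. Stellari, *The space of stability conditions on abelian threefolds, and on some Calabi–Yau threefolds*, Invent. Math. 206 (2016), 869–933.
- **[BMT]** A. Bayer, E. Macrì, Y. Toda, *Bridgeland stability conditions on threefolds I: Bogomolov–Gieseker type inequalities*, J. Algebraic Geom. 23 (2014), 117–163.
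- **[Br]** T. Bridgeland, *Stability conditions on K3 surfaces*, Duke Math. J. 141 (2008), 241–291.
- **[CF]** Y. Cheng, S. Feyzbakhsh, *Stability conditions on threefolds*, arXiv:2607.04788.
- **[HL]** D. Huybrechts, M. Lehn, *The geometry of moduli spaces of sheaves*, 2nd ed., Cambridge University Press, 2010.
- **[HRS]** D. Happel, I. Reiten, S. Smalø, *Tilting in abelian categories and quasitilted algebras*, Mem. Amer. Math. Soc. 120 (1996), no. 575.
- **[Li1]** C. Li, *Stability conditions on Fano threefolds of Picard number one*, arXiv:1510.04089.
- **[Li2]** C. Li, *A remark on stability conditions on smooth projective varieties*, arXiv:2601.22994.
- **[Liu]** Y. Liu, *Stability conditions on product varieties*, J. Reine Angew. Math. 770 (2021).
- **[LLPZ]** C. Li, Z. Liu, A. Perry, X. Zhao, *Generalized Bogomolov–Gieseker inequalities via Frobenius*, arXiv:2610.18595.
- **[Ma]** E. Macrì, *A generalized Bogomolov–Gieseker inequality for the three-dimensional projective space*, arXiv:1207.4980.
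- **[MS]** E. Macrì, B. Schmidt, *Lectures on Bridgeland stability*, arXiv:1607.01262.
- **[OAI]** OpenAI, *Prescribed large-volume charges on threefolds with trivial canonical bundle*, preprint, 2026, github.com/openai/math.
- **[PT]** D. Piyaratne, Y. Toda, *Moduli of Bridgeland semistable objects on 3-folds and Donaldson–Thomas invariants*, J. Reine Angew. Math. 747 (2019).
- **[To]** Y. Toda, *Derived category of coherent sheaves and counting invariants*, arXiv:1404.3814.
- **[WZ]** D. Wu, N. Zhang, *Stability conditions on $\mathbb P^3$*, arXiv:2408.00519.
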